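# Ohm's law and its breakdown in a quantum Hamiltonian model of friction

Claude

*Autonomous unpublished manuscript*

**Abstract:** We study the quantized Bruneau–De Bièvre friction model in a weak external force, at fixed and arbitrary coupling. When velocity, force and temperature tend to zero together, the particle obeys an explicit linear Boltzmann equation. We prove this at zero temperature in dimension $d\le3$, and at positive temperature in dimension one. For the model whose classical friction is linear, Ohm's law fails at zero temperature: a force $F$ produces a drift velocity proportional to $|F|^{1/(d+3)}$. At low temperature $\theta>0$, in dimension one, Ohm's law and the Einstein relation hold, with a mobility proportional to $\theta^{-3/2}$.

## 1 Introduction

Bruneau and De Bièvre [BDB] proposed a Hamiltonian explanation of friction. A particle crosses a medium which carries a vibrating membrane of dimension $n\ge3$ at each point $x\in\mathbb R^d$:
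$$
\frac{p^2}2+V(q)+\frac12\int\big(|\nabla_y\phi|^2+|\pi|^2\big)dx\,dy+\int\rho_1(x-q)\rho_2(y)\phi(x,y)\,dx\,dy. \tag{1.1}
$$
A slow particle feels a drag of size $\gamma|v|^{n-2}$. For $n=3$, under conditions on the wave speed and the initial data, they proved that a small constant force leads to a terminal velocity close to $F/\gamma$. This is Ohm's law.

Bruneau [B] quantized the model and studied the ground state in a confining potential, leaving the constant force aside. For $V=0$, the spectrum at weak coupling was analysed by De Bièvre, Faupin and Schubnel [DFS], and resonances by Duerinckx and Shirley [DS]. To our knowledge, the quantum relation between force and velocity has not been determined.

We determine it here for weak forces. Put $\alpha=d+2n-4$. We consider velocities of order $\varepsilon$, temperatures of order $\varepsilon^2$, forces of order $\varepsilon^{\alpha+1}$ and times of order $\varepsilon^{-\alpha}$, with the coupling fixed. As $\varepsilon\to0$ the motion converges to a Markov jump process (Theorem 3.2). Its drift velocity is (Theorem 3.3)
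$$
|v|=\mu_*|F|^{1/(\alpha+1)}\quad(\theta=0,\ d\le3),\qquad v\sim\sigma_*\theta^{-\alpha/2}F\quad(\theta>0,\ d=1,\ F\to0).
$$
These laws concern many mean free times, but not the limit $t\to\infty$ at fixed $\varepsilon$.

The closest rigorous results require weak coupling. Erdős [E] derived a linear Boltzmann equation for an electron in a phonon field. De Roeck, Fröhlich and Schnelli [DRFS] proved the Einstein relation, for infinite times, for a heavy lattice particle weakly coupled to thermal reservoirs. In the physics of heavy particles in a Fermi sea, recoil is known to produce a power-law mobility at low temperature; see [RK].

Our main difficulty is to show that the dressed particle is weakly coupled at low energy, even for $n=3$ and strong bare coupling. We do this in Sect. 4, where we also obtain a ground state and a finite effective mass. The starting point is an argument of Mermin–Wagner type [MW]. We improve it by an induction on infrared cutoffs, in the spirit of [Pi], using a doubling inequality for the energy–momentum relation (compare the concavity result of [Po]). The compactness argument follows [G], and the treatment of the mass follows [KV]. In Sect. 5 we derive the Boltzmann equation from the pull-through formula. Sect. 6 compares the quantum and classical laws.

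## 2 Description of the model

### 2.1 The Hamiltonian

Let $\rho_1\in C_c^\infty(\mathbb R^d)$ and $\rho_2\in C_c^\infty(\mathbb R^n)$ be real and radial, with $n\ge3$. Only the radial modes of the membranes interact with the particle, so we discard the others. After a unitary Fourier transform in $x$, a mode is a pair $k=(\xi,\omega)\in\mathbb R^d\times(0,\infty)$. Let $\mathcal F$ be the bosonic Fock space over $L^2(dk)$, with vacuum $\Omega$ and number operator $N$. Put
$$
s=n-2,\qquad\rho=\hat\rho_1,\qquad g(\omega)=\big(\tfrac12|S^{n-1}|\,\omega^s\big)^{1/2}\hat\rho_2(\omega),\qquad e_\xi=e^{-i\xi\cdot q}.
$$
On $\mathcal H=L^2(\mathbb R^d)\otimes\mathcal F$, the quantization of (1.1) with $V=0$ is
$$
H=\frac{p^2}2+H_f+\int\rho(\xi)g(\omega)\big(e_\xi a^*(k)+e_\xi^*a(k)\big)dk,\qquad H_f=d\Gamma(\omega).
$$
It is self-adjoint on $\mathcal D(p^2+H_f)$ and bounded below [B, DFS]. We write $E_0=\inf\sigma(H)$ and
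$$
K=H-E_0,\qquad\|\varphi\|_\lambda^2=\langle\varphi,(K+\lambda)\varphi\rangle .
$$

The total momentum $p+P_f$, where $P_f=d\Gamma(\xi)$, is conserved. The fibers of $H$ are
$$
H(P)=\tfrac12(P-P_f)^2+H_f+a^*(\rho g)+a(\rho g),
$$
and we put $K(P)=H(P)-E_0$. The fibers depend continuously on $P$, so inequalities between the translation invariant forms below hold in every fiber.

For real $f$ and all $c\in\mathbb R$ we have $e^{icf(q)}Ke^{-icf(q)}\ge0$. Expanding in $c$ gives
$$
|\langle\varphi,[K,f(q)]\psi\rangle|\le C\lambda^{-1/2}\|\nabla f\|_\infty\|\varphi\|_\lambda\|\psi\|_\lambda,\qquad\pm b\cdot p\le K+\tfrac12b^2\quad(b\in\mathbb R^d). \tag{2.1}
$$

### 2.2 Functional integrals

We use three standard consequences of the Feynman–Kac–Nelson formula in the Schrödinger representation $\mathcal F=L^2(\mathcal Q)$; see [Gr, LHB]. The second also holds with an infrared cutoff.

**(F1)** For bounded continuous $V$, the operator $e^{-T(H+V)}$ preserves positivity. Its vacuum expectation is given by integrating Brownian paths with the weight $e^{\mathcal S}$, where
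$$
\mathcal S=\frac12\iint_{[0,T]^2}w(q_t-q_u)\,c(t-u)\,dt\,du-\int_0^TV(q_t)\,dt,
$$
$w(x)=\int\rho^2e^{i\xi\cdot x}d\xi$ and $c(t)=\int g^2e^{-\omega|t|}d\omega$. For $V=0$, $\mathbb E\,e^{\mathcal S}=\langle\Omega,e^{-TH(0)}\Omega\rangle$.

**(F2)** There is a positive measure $\pi_t$, independent of $P$, such that
$$
\langle\varphi,e^{-tK(P)}\varphi\rangle=\int\overline{\varphi(\phi)}\,\varphi(\phi')\,e^{iP\cdot x}\,d\pi_t(\phi,\phi',x).
$$

**(F3)** $e^{-tH(0)}$ improves positivity. Thus $H(0)$ has at most one ground state, up to a phase.

### 2.3 Positive temperature

At temperature $\theta>0$, the equilibrium state of the free field is a Gaussian mixture of coherent states [Gl]. Undoing the displacement gives the vacuum, together with a classical Gaussian potential acting on the particle. The covariance of this potential is $w(x)\int_{\mathbb R}g_\theta^2e^{-i\omega t}d\omega$, where
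$$
g_\theta(\omega)^2=\frac{g(|\omega|)^2}{e^{|\omega|/\theta}-1}.
$$
We realize it on a second Fock space $\mathcal F_{\rm th}$ over $L^2(\mathbb R^d\times\mathbb R)$, whose modes we call thermal. Let $H_{\rm th}=d\Gamma(\omega)$ on this space, and let $\Phi$ be the interaction term of $H$ with thermal modes and with $g_\theta$ in place of $g$. The dynamics in a potential $V$ is generated by
$$
\mathcal L=K+V+H_{\rm th}+\Phi\quad\text{on }\mathcal H\otimes\mathcal F_{\rm th}.
$$
For the potentials considered below, $\mathcal L$ is essentially self-adjoint by Nelson's commutator theorem. The thermal modes start in their vacuum. At $\theta=0$ they are omitted.

## 3 Main results

### 3.1 The dressed particle

**Theorem 3.1.** *Let $d\ge1$ and $n\ge3$. Then $H(0)$ has a ground state $\Psi_0$, with energy $E_0$. The vector $P_{f,1}\Psi_0$ lies in the range of $K(0)^{1/2}$, and the effective mass $m$, defined by*
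$$
\frac1m=1-2\|K(0)^{-1/2}P_{f,1}\Psi_0\|^2,
$$
*satisfies $1\le m<\infty$.*

**Remark 3.1.** Under an infrared condition excluding $n=3$, a ground state was constructed at weak coupling in [DFS]. For $n=3$, Theorem 3.1 contradicts the case $P=0$, $\mu=-\frac12$ of Proposition 3.2 in the arXiv version of that paper. The pull-through formula gives $a(k)\Psi_0=-\rho g\,(K(-\xi)+\omega)^{-1}\Psi_0$. At $\xi=0$ this is not square integrable in $\omega$, but $\{\xi=0\}$ is a null set. We show that recoil makes it square integrable in $(\xi,\omega)$.

### 3.2 The Boltzmann equation

Let $\alpha=d+2s$ and $h=\varepsilon^{\alpha-2}$. We define the macroscopic position and the momentum of the dressed particle by
$$
\hat X=\varepsilon^{\alpha-1}q,\qquad\hat P=\varepsilon^{-1}\big(p+d\Gamma(\xi1_{\omega>\Lambda_\varepsilon})\big),\qquad\Lambda_\varepsilon=\varepsilon^2|\log\varepsilon|.
$$
They satisfy $[\hat X_i,\hat P_j]=ih\delta_{ij}$. A bounded family $\psi^\varepsilon$ has *Wigner measure* $\mu$ if, for all $\eta$ and $y$,
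$$
\langle\psi^\varepsilon,e^{i\eta\cdot\hat X}e^{iy\cdot\hat P}\psi^\varepsilon\rangle\longrightarrow\int e^{i(\eta\cdot X+y\cdot P)}d\mu.
$$
In particular, the law of $\hat X$ then converges to the first marginal of $\mu$.

We take $V=\varepsilon^2U(\hat X)$, $\theta=\varepsilon^2\vartheta$, and the initial state
$$
\psi^\varepsilon(q)=u_\varepsilon(q)e^{-iq\cdot P_f}\Psi_0,\qquad\|u_\varepsilon\|=1,\quad\|\nabla u_\varepsilon\|\le C\varepsilon .
$$
We assume that $u_\varepsilon$ has a Wigner measure $\mu_0$, of mass one, with respect to $(\hat X,p/\varepsilon)$.

Put $\kappa=\pi|S^{n-1}|\hat\rho_1(0)^2\hat\rho_2(0)^2$ and
$$
J(\nu)=\frac{|\nu|^s}{|1-e^{-\nu/\vartheta}|}\quad(\vartheta>0),\qquad J(\nu)=\nu_+^s\quad(\vartheta=0).
$$
Let $(X_T,P_T)$ be the Markov process with initial law $\mu_0$ and generator
$$
\frac Pm\cdot\nabla_X-\nabla U\cdot\nabla_P+\mathcal C,\qquad\mathcal Cf(P)=\kappa\int J\Big(\frac{P^2-P'^2}{2m}\Big)\big(f(P')-f(P)\big)dP'. \tag{3.1}
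$$
Its total jump rate $r(P)$ is at most $C(1+|P|^\alpha)$. It does not explode, since $\mathcal CP^2\le C$.

**Theorem 3.2.** *Suppose that either $\vartheta=0$ and $d\le3$, or $\vartheta>0$ and $d=1$. Let $U$ be smooth and bounded, with bounded derivatives. For every $T\ge0$, the Wigner measure of $e^{-iT\varepsilon^{-\alpha}\mathcal L}\psi^\varepsilon$ exists and is the law of $(X_T,P_T)$. If $\vartheta=0$, the same holds for $U(X)=-F\cdot X$.*

### 3.3 Force and velocity

**Theorem 3.3.** *Suppose that $\kappa\ne0$, and that $(d,\vartheta)$ is as in Theorem 3.2. Let $U=-F\cdot X$ with $F\ne0$. Then $X_T/T$ converges almost surely to a constant $v(F,\vartheta)$.*

*(i) There is $\mu_*>0$ such that $v(F,0)=\mu_*|F|^{1/(\alpha+1)}F/|F|$.*

*(ii) Let $d=1$, $\vartheta>0$, and let $M_\vartheta$ be the probability measure proportional to $e^{-P^2/2m\vartheta}dP$. Then*
$$
\lim_{F\to0}\frac{v(F,\vartheta)}F=\frac D\vartheta=\sigma_*\vartheta^{-\alpha/2},\qquad D=\int\frac{P^2}{m^2r(P)}\,dM_\vartheta,\qquad\sigma_*>0.
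$$
*Here $D$ is the Green–Kubo diffusion constant of the process without force.*

Together, the two theorems give the following statement about the Hamiltonian dynamics. Under the force $\varepsilon^{\alpha+1}F$, at time $t=T\varepsilon^{-\alpha}$,
$$
\frac{q(t)}{\varepsilon t}\longrightarrow v(F,\vartheta)\quad\text{in probability, as }\varepsilon\to0\text{ and then }T\to\infty.
$$
For $\vartheta>0$, we take $U$ bounded and equal to $-F\cdot X$ for $|X|\le M$, and let $M\to\infty$ between these two limits.

## 4 Ground state and effective mass

### 4.1 Cutoff models

For $0<\Lambda\le1$, call the modes with $\omega>\Lambda$ hard and the others soft. Let $K_\Lambda\ge0$ be the compression of $K$ to the soft vacuum, extended as the identity on the soft factor. It commutes with
$$
G_\Lambda=p+d\Gamma(\xi1_{\omega>\Lambda}).
$$
Let $K_\Lambda(P)$ be its fibers, acting on the hard Fock space, and put $E_\Lambda(P)=\inf\sigma(K_\Lambda(P))$. This number is nondecreasing in $\Lambda$. We write
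$$
K=K'+W,\qquad K'=K_\Lambda+S,
$$
where $S$ and $W$ are the free energy and the interaction of the soft modes. Since $g^2\le C\omega$, we have $\pm W\le\frac12S+C\Lambda$. Hence the forms $K+\Lambda$ and $K'+\Lambda$ are comparable, uniformly in $\Lambda$.

The ability of the particle to absorb a momentum $\xi$ at energy $\lambda$ is measured by
$$
\beta(\xi,\lambda)=\lambda\big\|(K+\lambda)^{-1/2}e_\xi(K+\lambda)^{-1/2}\big\|\le1 .
$$
This is the best constant in $\lambda|\langle\varphi,e_\xi\psi\rangle|\le\beta\|\varphi\|_\lambda\|\psi\|_\lambda$. It is nondecreasing in $\lambda$, and it bounds the same quantity for $K_\Lambda$. We also set
$$
\beta_*(\xi,\lambda)=\sup_{\lambda'\ge\lambda}(\lambda/\lambda')^{1/2}\beta(\xi,\lambda'),\qquad\delta(\lambda)^2=\int\rho(\xi)^2\beta_*(\xi,\lambda)^2d\xi .
$$

**Lemma 4.1.** *For $\xi\ne0$, $\beta(\xi,\lambda)\to0$ as $\lambda\to0$. Consequently $\delta(\lambda)\to0$.*

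**Proof:** Take $V=-z\cos(\xi\cdot q+\phi)$ in (F1), with $z>0$. Let $Z_T(z)=\mathbb E\,e^{\mathcal S}$, for any starting point, and let $\langle\cdot\rangle$ be the normalized path measure.

Choose a real $f\in C_c^\infty(-\ell,\ell)$ with $f(0)=1$, and let $\ell\le t\le T-\ell$. Let $\partial$ be the derivative in the path direction $f(\cdot-t)\xi/|\xi|$. Gaussian integration by parts gives
$$
\langle\partial O\rangle=\langle OY\rangle,\qquad Y=\int f'(u-t)\frac\xi{|\xi|}\cdot dq_u-\partial\mathcal S .
$$
Take $O=Y$. Since $\nabla^2w$ is bounded and $c(t)\le Ct^{-2}$,
$$
\langle Y^2\rangle=\|f'\|^2-\langle\partial^2\mathcal S\rangle\le C\int(\nu^2+|\nu|)|\hat f(\nu)|^2d\nu+z\xi^2\|f\|^2 .
$$
The integral can be made arbitrarily small subject to $f(0)=1$, because $\int d\nu/(\nu^2+|\nu|)=\infty$. Taking $O=\sin(\xi\cdot q_t+\phi)$ gives
$$
|\xi|\,|\langle\cos(\xi\cdot q_t+\phi)\rangle|\le\langle Y^2\rangle^{1/2}.
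$$
Thus, for each $\eta>0$, there are $\ell$ and $z_0$ such that $\partial_z\log Z_T\le2\ell+\eta T$ for $z\le z_0$. Since $Z_T(0)\le e^{-TE_0}$, we get
$$
Z_T(z_0)\le Ce^{-T(E_0-\eta z_0)}.
$$

By positivity, the same bound holds for $\langle\varphi,e^{-T(H+V)}\varphi\rangle$ whenever $\varphi$ is a bounded function with compact support in $q$. These vectors are dense, so $K+V\ge-\eta z_0$ for every phase $\phi$. Therefore
$$
\lambda|\langle\psi,e_\xi\psi\rangle|\le(\lambda/z_0+\eta)\|\psi\|_\lambda^2,
$$
and $\limsup_{\lambda\to0}\beta\le2\eta$. The claim about $\delta$ follows by dominated convergence. $\square$

**Lemma 4.2.** *We have $\pm W\le C\delta(\Lambda)(K_\Lambda+S+\Lambda)$. The same holds if $W$ and $S$ contain only the modes in a shell $\Lambda'<\omega\le\Lambda$.*

**Proof:** Put $B=K_\Lambda+S+\Lambda$ and $\Theta=B/(S+\Lambda)$. Since $S$ commutes with $K_\Lambda$ and $e_\xi$, the definition of $\beta_*$ gives
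$$
|\langle\psi,e_\xi^*a(k)\psi\rangle|\le\beta_*(\xi,\Lambda)\Lambda^{-1/2}\|B^{1/2}\psi\|\,\|\Theta^{1/2}a(k)\psi\| .
$$
Commuting with $a(k)$ shifts $S$ by $\omega\le\Lambda$, so $\|\Theta^{1/2}a(k)\psi\|^2\le2\|a(k)\Theta^{1/2}\psi\|^2$. Moreover,
$$
\int\omega\|a(k)\Theta^{1/2}\psi\|^2dk=\langle\psi,S\Theta\psi\rangle\le\langle\psi,B\psi\rangle,
$$
where the integral is over the modes in $S$. Conclude by Cauchy–Schwarz and $\int_0^\Lambda g^2\omega^{-1}d\omega\le C\Lambda$. $\square$

**Lemma 4.3.** *(i) $E_\Lambda(2P)\le4E_\Lambda(P)$.*

*(ii) Let $\varphi$ be a unit vector in the spectral subspace $K_\Lambda(P)\le\Lambda/2$. For $\omega>\Lambda$,*
$$
a(k)\varphi=-\rho g\sum_{j\ge0}\big(K_\Lambda(P-\xi)+\omega\big)^{-1-j}K_\Lambda(P)^j\varphi,\qquad\|a(k)\varphi\|\le3|\rho g|\frac{\beta(\xi,\omega)}\omega. \tag{4.1}
$$

*(iii) For fixed $\Lambda$, we have $E_\Lambda(P)\ge\Lambda/2$ when $|P|$ is large.*

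**Proof:** (i) Let $\|\varphi\|=1$. By (F2),
$$
1-\langle\varphi,e^{-tK_\Lambda(P)}\varphi\rangle=\big[1-\langle|\varphi|,e^{-tK_\Lambda(0)}|\varphi|\rangle\big]+\int|\varphi(\phi)\varphi(\phi')|(1-\cos\gamma)\,d\pi_t,
$$
where $\gamma=\arg\varphi(\phi')-\arg\varphi(\phi)+P\cdot x$. The bracket is nonnegative. Replacing $(\varphi,P)$ by $(\varphi^2/|\varphi|,2P)$ leaves $|\varphi|$ unchanged and doubles $\gamma$. Since $1-\cos2\gamma\le4(1-\cos\gamma)$,
$$
1-e^{-tE_\Lambda(2P)}\le4\big(1-e^{-tE_\Lambda(P)}\big).
$$
Now let $t\to0$.

(ii) Iterate the pull-through formula
$$
(K_\Lambda(P-\xi)+\omega)a(k)\varphi=a(k)K_\Lambda(P)\varphi-\rho g\varphi .
$$
The series converges geometrically, and each term is bounded using the definition of $\beta$.

(iii) For $\varphi$ as in (ii), both $\|(P-P_f)\varphi\|$ and $\langle\varphi,d\Gamma(|\xi|)\varphi\rangle$ are bounded independently of $P$. This bounds $|P|$. $\square$

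### 4.2 Recoil bounds

**Proposition 4.4.** *There are $C_0,c>0$ such that, for all small $\Lambda$,*
$$
E_\Lambda(P)\ge\Lambda/16\ \text{ if }|P|\ge C_0\Lambda^{1/2},\qquad E_\Lambda(P)\ge c\min(P^2,\Lambda). \tag{4.2}
$$
*Moreover,*
$$
\beta_*(\xi,\lambda)\le C\min\Big\{1,\Big(\frac\lambda{\min(1,\xi^2)}\Big)^{7/16}\Big\}. \tag{4.3}
$$
*In particular, for $\lambda\le1$, $\delta(\lambda)^2\le C\lambda^{1/2}$ if $d=1$, and $\delta(\lambda)^2\le C\lambda^{7/8}$ if $d\ge2$.*

**Proof:** Let $(L_\gamma)$ be the statement that $E_\Lambda(P)\ge\Lambda/16$ for small $\Lambda$ and $|P|\ge C_0\Lambda^\gamma$, for some $C_0$.

*Step 1: $(L_{1/4})$ holds, and $(L_{1/2})$ holds if $\sum_j\delta(4^{-j})<\infty$.*

Apply Lemma 4.2 to the shell $(\Lambda/4,\Lambda]$. A boson in this shell has energy at least $\Lambda/4$, so
$$
E_{\Lambda/4}(P)\ge(1-C\delta(\Lambda))\min\{E_\Lambda(P),\Lambda/4\}-C\delta(\Lambda)\Lambda .
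$$
Put $y_j(P)=\min\{1,4^jE_{4^{-j}}(P)\}$ and $\delta_j=\delta(4^{-j})$. Together with Lemma 4.3(i), this gives
$$
y_{j+1}(P)\ge\max\big\{y_j(2P),\ \min(1,4y_j(P))\big\}-C\delta_j. \tag{4.4}
$$

By Lemma 4.1, choose $j_0$ with $C\delta_j\le1/8$ for $j\ge j_0$. By Lemma 4.3(iii), $y_{j_0}\ge1/2$ for $|P|\ge r_0$, for some $r_0$. The first entry in (4.4) gives $y_{j_0+1}\ge3/8$ for $|P|\ge r_0/2$. The second then gives $y_{j_0+2}\ge1/2$ on the same set. Iteration and monotonicity in $\Lambda$ prove $(L_{1/4})$.

If the $\delta_j$ are summable, choose $j_0$ with $C\sum_{j\ge j_0}\delta_j\le1/4$ and use the first entry at every step. This proves $(L_{1/2})$.

*Step 2: $(L_\gamma)$ implies (4.3), with $|\xi|^{1/\gamma}$ in place of $\xi^2$.*

Let $Q=1(|G_\Lambda|\ge C_0\Lambda^\gamma)$ and $\lambda=\Lambda/M$, with $M\ge1$. The projection $Q$ commutes with $K'$, and $K'\ge\Lambda/16$ on its range. By Lemma 4.2,
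$$
\|Q\varphi\|_\Lambda^2\le C\langle\varphi,K'\varphi\rangle\le C(1+M\delta(\Lambda))\|\varphi\|_\lambda^2 .
$$
Also, $\|\varphi\|_\Lambda$ and $\|(1-Q)\varphi\|_\Lambda$ are at most $CM^{1/2}\|\varphi\|_\lambda$.

If $|\xi|>2C_0\Lambda^\gamma$, then $(1-Q)e_\xi(1-Q)=0$, so $e_\xi=Qe_\xi+(1-Q)e_\xi Q$. It follows that
$$
\beta(\xi,\Lambda/M)\le C_1\big(M^{-1}+\delta(\Lambda)\big)^{1/2}\beta(\xi,\Lambda),
$$
with $C_1$ independent of $M$. Fix $M$ so large that $C_1(2/M)^{1/2}\le M^{-7/16}$, and restrict to $\Lambda$ so small that $\delta(\Lambda)\le1/M$. Iterate, starting from $\Lambda=c\min(1,|\xi|^{1/\gamma})$. This proves the claim for $\beta$, and hence for $\beta_*$.

*Step 3.* With $\gamma=1/4$, Step 2 gives $\delta(\lambda)^2\le C\lambda^{1/8}$. Thus the $\delta_j$ are summable, and $(L_{1/2})$ and (4.3) follow. The second bound in (4.2) follows from the first by repeated use of Lemma 4.3(i). Integrating (4.3) gives the bounds on $\delta$. $\square$

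### 4.3 Removing the cutoff

**Lemma 4.5.** *$H(0)$ has a ground state $\Psi_0$, with energy $E_0$. For small $\Lambda$, the spectral subspace $K_\Lambda(P)\le\Lambda/20$ has dimension at most one. Its unit vectors tend to $\Psi_0$ as $\Lambda\to0$, up to phases and uniformly in $P$.*

**Proof:** Let $\Lambda_j\to0$, and let $\varphi_j$ be unit vectors in such subspaces, with momenta $P_j$. Such vectors exist, because Lemma 4.2 gives $\inf_PE_\Lambda(P)\le C\delta(\Lambda)\Lambda$. By (4.2), $P_j\to0$.

The bound in (4.1) is square integrable in $k$, since $\int g^2\omega^{-2}\delta(\omega)^2d\omega<\infty$. Thus $\langle\varphi_j,N\varphi_j\rangle$ is bounded. On compact sets of modes, the series in (4.1) is asymptotic to its first term, which is equicontinuous in $k$.

Let $\pi$ be the finite rank projection which averages over the cells of a fine partition of a large compact set of modes. We can choose it so that
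$$
\limsup_j\|(1-\Gamma(\pi))\varphi_j\|^2\le\limsup_j\|(1-\pi)a(\cdot)\varphi_j\|^2_{L^2(dk)}
$$
is arbitrarily small. As $\Gamma(\pi)1(N\le M)$ has finite rank, $(\varphi_j)$ is precompact.

Finally, $\langle\varphi_j,K(0)\varphi_j\rangle\le\Lambda_j+C|P_j|\to0$, so every limit point is a ground state. The remaining assertions follow from (F3). $\square$

**Proof of Theorem 3.1:** By (2.1) in the fiber $P=0$, letting $\lambda\to0$, we have
$$
|\langle P_{f,i}\Psi_0,\varphi\rangle|\le C\|K(0)^{1/2}\varphi\|.
$$
Hence $P_{f,i}\Psi_0=K(0)^{1/2}w_i$ with $w_i\perp\Psi_0$. By rotation invariance, $\frac12P^2-\|P\cdot w\|^2=P^2/2m$. We claim that, locally uniformly in $P$,
$$
\varepsilon^{-2}E_{\Lambda_\varepsilon}(\varepsilon P)\longrightarrow P^2/2m. \tag{4.5}
$$
With (4.2), this proves $1/m>0$. Note that $\delta(\Lambda_\varepsilon)\Lambda_\varepsilon=o(\varepsilon^2)$.

For the upper bound, take $\varphi=\Psi_0+\varepsilon\chi$, with $\chi$ in the form domain. Then
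$$
\varepsilon^{-2}\langle\varphi,K(\varepsilon P)\varphi\rangle=\|K(0)^{1/2}\chi\|^2-2\operatorname{Re}\langle P\cdot w,K(0)^{1/2}\chi\rangle+\tfrac12P^2+O(\varepsilon).
$$
The infimum of the leading term over $\chi$ is $P^2/2m$. By Lemma 4.2, we may replace $K$ by $K'$. Projecting $\varphi$ on the soft vacuum does not increase the form $K'$, and leaves a vector whose norm tends to one.

For the lower bound, let $\varphi_\varepsilon$ be the ground state of $K_{\Lambda_\varepsilon}(\varepsilon P)$. It exists and tends to $\Psi_0$, by Lemma 4.5 and the upper bound. By (2.1), $z_\varepsilon=\varepsilon^{-1}K(0)^{1/2}\varphi_\varepsilon$ is bounded. The component $\varphi^\perp$ of $\varphi_\varepsilon$ orthogonal to $\Psi_0$ satisfies
$$
|\langle\varphi^\perp,P_f\varphi^\perp\rangle|\le C\varepsilon\|z_\varepsilon\|\,\|\varphi^\perp\|=o(\varepsilon).
$$
Therefore
$$
\varepsilon^{-2}E_{\Lambda_\varepsilon}(\varepsilon P)=\|z_\varepsilon\|^2-2\operatorname{Re}\langle P\cdot w,z_\varepsilon\rangle+\tfrac12P^2+o(1)\ge P^2/2m+o(1).\qquad\square
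$$

From now on $\Lambda=\Lambda_\varepsilon$ unless stated otherwise, so that $\hat P=G_\Lambda/\varepsilon$. The sign $\approx$ means that the difference tends to zero in norm with $\varepsilon$.

Let $\mathcal P$ project, in each fiber of $G_\Lambda$, on the soft vacuum component of $\Psi_0$, and act as the identity on the soft factor. This projection does not depend on the fiber, so it commutes with $q$, $\hat P$ and $S$. Put
$$
K_{\rm eff}=\frac{\hat P^2}{2m}+\frac S{\varepsilon^2},\qquad R=(K/\varepsilon^2+1)^{-1},\qquad R_{\rm eff}=(K_{\rm eff}+1)^{-1}\mathcal P .
$$

**Proposition 4.6.** *We have $R\approx R_{\rm eff}$ and $R\,(p/\varepsilon)\,R\approx R_{\rm eff}\,(\hat P/m)\,R_{\rm eff}$.*

**Proof:** By Lemma 4.2, $R\approx(K'/\varepsilon^2+1)^{-1}$. Decompose the latter with respect to $\hat P$ and $S$. For bounded $P$, use (4.5) and Lemma 4.5; the rest of the spectrum of $K_\Lambda(\varepsilon P)$ lies above $\Lambda/20\gg\varepsilon^2$. For large $P$, use (4.2). This proves the first claim.

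The functions $b\mapsto e_{\varepsilon b}^*Re_{\varepsilon b}$ and $b\mapsto e_{\varepsilon b}^*R_{\rm eff}e_{\varepsilon b}$ are therefore uniformly close. Their second derivatives are bounded uniformly in $\varepsilon$, by (2.1). So their first derivatives at $b=0$ are close, which is the second claim. $\square$

## 5 Proof of the main results

Until Step 4 of Sect. 5.3, $U$ is bounded, and we may assume $U\ge0$. Put
$$
\mathcal K=\mathcal L/\varepsilon^2,\qquad\nu=\omega/\varepsilon^2,\qquad\langle\nu\rangle=1+|\nu|.
$$
On $\mathcal F_{\rm th}$, let $\mathcal N_l=1+d\Gamma(\langle\nu\rangle^l)$ and $\mathcal N=\mathcal N_1$. These operators equal $1$ if $\vartheta=0$. We use the norm
$$
|||\varphi|||^2=\langle\varphi,(K/\varepsilon^2+\mathcal N)\varphi\rangle .
$$

Since $g_\theta^2\le C\varepsilon^{2s}e^{-c|\nu|}$, the usual number estimates bound $\Phi\mathcal N^{-1/2}$ and $[\mathcal N_l^a,\Phi]\mathcal N_l^{1/2-a}$ by $C\varepsilon^2$, for $a\in\frac12\mathbb N$. Consequently,
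$$
\|\mathcal N_l^ae^{-i\tau\mathcal K}\mathcal N_l^{-a}\|\le C\langle\tau\rangle^{2a},\qquad|||e^{-i\tau\mathcal K}\varphi|||\le C\langle\tau\rangle|||\varphi|||. \tag{5.1}
$$
The second bound uses the conservation of $\mathcal K$ and the identity
$$
K/\varepsilon^2=\mathcal K-U(\hat X)-(H_{\rm th}+\Phi)/\varepsilon^2. \tag{5.2}
$$
In particular, $\mathcal N_l^a\chi(\mathcal K)\mathcal N_l^{-a}$ is uniformly bounded for $\chi\in C_c^\infty$.

### 5.1 Effective dynamics

Let $\mathcal K_{\rm eff}=K_{\rm eff}+U(\hat X)+H_{\rm th}/\varepsilon^2$, and let $\Delta(P,b)=(P^2-(P-b)^2)/2m$.

**Lemma 5.1.** *For fixed $\tau$ and $b$, uniformly over $|||\varphi|||\le C$,*
$$
e^{-i\tau\mathcal K}\varphi\approx e^{-i\tau\mathcal K_{\rm eff}}\varphi,\qquad e^{-i\tau\mathcal K}e_{\varepsilon b}e^{i\tau\mathcal K}\varphi\approx e_{\varepsilon b}e^{i\tau\Delta(\hat P,b)}\varphi .
$$
*The laws of $\hat P$ in these vectors $\varphi$ are tight as $\varepsilon\to0$.*

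**Proof:** We first remove $\Phi$. By approximation, we may assume that $\varphi$ is in the range of $1(\mathcal N\le M)$. This range is preserved by the dynamics without $\Phi$. For $\varphi'$ in it, Cauchy–Schwarz and the definition of $\beta$ give
$$
|\langle\varphi'',\Phi\varphi'\rangle|\le C_M\,\delta(\varepsilon^2)\|\varphi''\|_{\varepsilon^2}\|\varphi'\|_{\varepsilon^2}.
$$
Differentiate the scalar product of the two evolutions and use (5.1). The effect of $\Phi$ is $o(1)$.

Proposition 4.6 persists after adding the bounded operator $U(\hat X)$ to $K/\varepsilon^2$ and $K_{\rm eff}$. By Stone–Weierstrass,
$$
f\big(K/\varepsilon^2+U(\hat X)\big)\approx f\big(K_{\rm eff}+U(\hat X)\big)\mathcal P\qquad(f\in C_0(\mathbb R)).
$$
As $\varphi$ has bounded energy, this proves the first relation. With $U=0$ it proves tightness.

Finally, $e_{\varepsilon b}^*\mathcal K_{\rm eff}e_{\varepsilon b}=\mathcal K_{\rm eff}-\Delta(\hat P,b)$, and the evolution under $\mathcal K_{\rm eff}$ changes $\hat P$ by $O(h\tau)$ in norm. Duhamel's formula gives the second relation. $\square$

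### 5.2 Uniform estimates

**Lemma 5.2.** *(i) For real $\nu'$,*
$$
\|(\mathcal K+\nu'+i)^{-1}e_\xi\varphi\|\le C\beta_*(\xi,\varepsilon^2)\big\|(K/\varepsilon^2+\mathcal N+|\nu'|)^{1/2}\varphi\big\| .
$$
*(ii) Let $d\le3$, $\lambda\ge\varepsilon^2(1+\|U\|_\infty)$ and $\Pi_\lambda=1(K+V\le\lambda)$. Then*
$$
\int_{|\xi|>C\sqrt\lambda}\rho^2\|\Pi_\lambda e_\xi\Pi_\lambda\|^2d\xi\le C\lambda^{d/2+1/4}.
$$

**Proof:** (i) The operator $\mathcal N'=\mathcal N+|\nu'|$ commutes with $K$ and $e_\xi$. Put $B=1+K/(\varepsilon^2\mathcal N')$. By (5.2), $B(\mathcal K+\nu'\pm i)^{-1}$ is uniformly bounded. By the definition of $\beta_*$,
$$
\|B^{-1/2}e_\xi B^{-1/2}\mathcal N'^{-1/2}\|\le\beta_*(\xi,\varepsilon^2).
$$
These two bounds give (i).

(ii) We may assume $\lambda$ small. In this proof take $\Lambda=64\lambda$ and $r_0=C_0\sqrt\Lambda$. Let $Q=f(G_\Lambda/r_0)$, where $f$ is smooth, vanishes on the unit ball and equals one outside the ball of radius two. For $Y=Q\Pi_\lambda$,
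$$
K'Y=Y(K+V)\Pi_\lambda-VY-[Q,V]\Pi_\lambda-QW\Pi_\lambda .
$$
Multiply by $K'^{-1/2}1(|G_\Lambda|\ge r_0)$, whose norm is at most $(4\lambda)^{-1/2}$ by (4.2). The first two terms on the right then contribute at most $\frac12\|K'^{1/2}Y\|$. Also, $\|[Q,V]\|\le C\|\nabla V\|_\infty/r_0\le Ch\lambda$. Using Lemma 4.2 for the last term, we obtain
$$
\|Q\Pi_\lambda\varphi\|_\lambda\le C(\delta(\Lambda)+h)\sqrt\lambda\,\|\varphi\| .
$$
For $|\xi|>4r_0$ we have $(1-Q)e_\xi(1-Q)=0$, and hence
$$
\|\Pi_\lambda e_\xi\Pi_\lambda\|\le C(\delta(\Lambda)+h)\beta(\xi,\lambda).
$$
The integral is thus at most $C(\delta(\Lambda)^2+h^2)\delta(\lambda)^2$. Conclude with $h^2\le\lambda^d$ and Proposition 4.4. $\square$

Fix $\chi\in C_c^\infty(-1,1)$, equal to one near zero, and a large number $E$. We study
$$
\psi_t=e^{-it\mathcal L}\chi(\mathcal K/E)\psi^\varepsilon,\qquad\psi_t'=(\mathcal K+i)\psi_t,\qquad t=T\varepsilon^{-\alpha},\quad0\le T\le T_0 .
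$$
We have $\langle\psi^\varepsilon,K\psi^\varepsilon\rangle=\frac12\|\nabla u_\varepsilon\|^2\le C\varepsilon^2$. Approximating $\psi^\varepsilon$ by $1(K\le M\varepsilon^2)\psi^\varepsilon$ gives
$$
\|\psi_0-\psi^\varepsilon\|\le C(M^{-1/2}+M/E), \tag{5.3}
$$
which is small for large $E$, uniformly in $\varepsilon$. The constants below may depend on $E$ and $T_0$.

From now on, $k$ denotes a mode of either Fock space, and $g$ stands for $g_\theta$ when $k$ is thermal. Put $v(k)=\rho g\,e_\xi$. Let $\mathbf a=a(k_1)\cdots a(k_j)$, and let $\mathbf a_i$ be this product with $a(k_i)$ omitted. Write $\bar\omega=\sum\omega_i$ and $\bar\nu=\bar\omega/\varepsilon^2$. The pull-through formula $a(k)\mathcal L=(\mathcal L+\omega)a(k)+v(k)$ gives
$$
\mathbf a\psi_t=(\mathcal K+\bar\nu+i)^{-1}\Big(\mathbf a\psi_t'-\varepsilon^{-2}\sum_iv(k_i)\mathbf a_i\psi_t\Big), \tag{5.4}
$$
$$
\mathbf a\psi_t'=e^{-it(\mathcal L+\bar\omega)}\Big(\mathbf a\psi_0'-i\sum_i\int_0^te^{it'(\mathcal L+\bar\omega)}v(k_i)\mathbf a_i\psi'_{t'}\,dt'\Big). \tag{5.5}
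$$
Formula (5.5) also holds for $\psi_t$ and for $e^{-it\mathcal L}\psi^\varepsilon$.

**Lemma 5.3.** *For all $j,l\ge1$, the quantities $\langle\psi_t,\mathcal N_l^j\psi_t\rangle$, $|||\psi_t|||$, $|||\psi_t'|||$ and $\varepsilon^{-2}\|K\psi_t\|$ are bounded uniformly in $\varepsilon$ and $T$.*

**Proof:** By (5.1) and (5.2), it suffices to treat $n_j(T)=\langle\psi_t,\mathcal N_l^j\psi_t\rangle$. We may assume $\vartheta>0$, so that $d=1$. We argue by induction on $j$, for all $l$ at once. Separating the terms with repeated bosons gives
$$
n_j\le CI_j+C\langle\psi_t,\mathcal N_{2l}^{j-1}\psi_t\rangle,\qquad I_j=\int\prod_i\langle\nu_i\rangle^l\,\|\mathbf a\psi_t\|^2\,dk_1\cdots dk_j,
$$
where the integral is over thermal modes.

Insert (5.5) in (5.4). The initial term contributes $O(1)$ to $I_j$, by (5.1).

In the $i$th time integral, replace $\bar\nu$ by $\nu'=\bar\nu-\nu_i$ in the resolvent. This costs a factor $\langle\nu_i\rangle$. Apply Plancherel's theorem in $\omega_i$, using $\langle\nu_i\rangle^{l+2}g_\theta^2\le C\varepsilon^{2s}$, and then Lemma 5.2(i). Commuting $\mathcal N$ through $\mathbf a_i$ absorbs $|\nu'|$. The contribution to $I_j$ is therefore at most
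$$
C\varepsilon^{2s}\delta(\varepsilon^2)^2\int_0^t\big\langle\psi'_{t'},(K/\varepsilon^2+\mathcal N)\mathcal N_l^{j-1}\psi'_{t'}\big\rangle dt'\le C\int_0^Tn_j(T')\,dT'.
$$
Here we used $\delta(\varepsilon^2)^2\le C\varepsilon$, (5.2), and the fact that $\psi'$ and $\mathcal K\psi'$ are smooth compactly supported functions of $\mathcal K$ applied to $\psi$.

In the same way, the last term of (5.4) contributes at most $C\varepsilon^{2s-2}\delta(\varepsilon^2)^2n_j\le Ch\,n_j$. For small $\varepsilon$ it can be absorbed, and Gronwall's inequality ends the proof. $\square$

Consider the box $\{|\nu|\le\ell,\ |\xi|\le\ell'\varepsilon\}$, with $\ell,\ell'\ge1$. Let $N_{\rm out}$ count the soft and thermal bosons outside it.

**Lemma 5.4.** *We have*
$$
\limsup_{\varepsilon\to0}\ \sup_{T\le T_0}\ \langle\psi_t,N_{\rm out}\psi_t\rangle\le C/\ell+C_\ell\,\ell'^{-3/4}.
$$
*Moreover, the expected number of bosons of $\psi_0$ inside any fixed box tends to zero.*

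**Proof:** Lemmas 4.2 and 5.3 give $\langle\psi_t,(S/\varepsilon^2+\mathcal N)\psi_t\rangle\le C$. So the bosons with $|\nu|>\ell$ contribute at most $C/\ell$.

Since $\langle\Psi_0,N\Psi_0\rangle<\infty$, the expected number of bosons of $\psi^\varepsilon$ with $|\nu|\le\ell$ tends to zero. Write $\psi_0$ and $\psi_0'$ as averages of $e^{-i\tau\mathcal K}\psi^\varepsilon$ against Schwartz functions, and apply (5.5) with $j=1$. On a box, $\varepsilon^{-4}\int\rho^2g^2dk=O(h)$, which proves the last assertion. Using Lemma 5.2(i) and (5.1) instead, we get
$$
\int_{|\nu|\le\ell}\|(\mathcal K+i)^{-1}a(k)\psi_0'\|^2dk\le o(1)+C_\ell\,\delta(\varepsilon^2)^2\to0 .
$$

For $|\nu|\le\ell$ and $|\xi|>\ell'\varepsilon$, use (5.4) and (5.5) as in Lemma 5.3. The initial term and the last term of (5.4) are $o(1)$. By Plancherel's theorem, the remaining contribution is at most
$$
C_\ell\,\varepsilon^{-d}\sup_{t'}\int_{|\xi|>\ell'\varepsilon}\rho^2\|(\mathcal K+i)^{-1}e_\xi\psi'_{t'}\|^2d\xi. \tag{5.6}
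$$

If $d=1$, Lemma 5.2(i) and (4.3) bound (5.6) by $C_\ell(\ell'^{-3/4}+\varepsilon^{3/4})$.

If $\vartheta=0$ and $d\le3$, put $\lambda_j=2^jE\varepsilon^2$. Then $\psi'=\Pi_{\lambda_0}\psi'$, so
$$
\|(\mathcal K+i)^{-1}e_\xi\psi'\|^2\le C\sum_{j\ge0}4^{-j}\|\Pi_{\lambda_j}e_\xi\Pi_{\lambda_j}\|^2 .
$$
For $|\xi|\le C\sqrt{\lambda_j}$, bound the norm by one. For larger $\xi$, use Lemma 5.2(ii). The series converges because $d/2+1/4<2$, and (5.6) is at most $C_\ell(\ell'^{d-4}+\varepsilon^{1/2})$. $\square$

### 5.3 Proof of Theorem 3.2

We use the following standard facts [LP]. If the laws of $\hat X$ and $\hat P$ are tight, a subsequence has a Wigner measure. Along it, expectations of products of bounded uniformly continuous functions of $\hat X$ and of $\hat P$ converge to the corresponding integrals. Two bounded families at distance at most $\eta$ have Wigner measures at distance at most $C\eta$ in total variation.

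*Step 1: the equation of motion.*

Let $\zeta(k)=\zeta_0(\xi/\varepsilon,\nu)$, where $\zeta_0\in C_c^\infty$ equals one on the rescaled box. For fixed $\eta,y$, put
$$
G_\zeta=p+d\Gamma\big(\xi(1-\zeta)\big),\qquad Y=e^{iy\cdot G_\zeta/\varepsilon},\qquad A_\zeta=e^{i\eta\cdot\hat X}Y,\qquad A=e^{i\eta\cdot\hat X}e^{iy\cdot\hat P}.
$$
Here $d\Gamma$ includes the thermal modes. For small $\varepsilon$, $G_\zeta/\varepsilon$ and $\hat P$ commute and agree on the kernel of $N_{\rm out}$. Thus
$$
\|(A_\zeta-A)\psi_t\|+\|(A_\zeta-A)^*\psi_t\|\le4\|N_{\rm out}^{1/2}\psi_t\|. \tag{5.7}
$$

With $z(k)=e^{-iy\cdot\xi\zeta(k)/\varepsilon}$, we have $Ya^*(k)e_\xi=z(k)a^*(k)e_\xi Y$. The derivative of $\langle\psi_t,A_\zeta\psi_t\rangle$ with respect to $T$ is therefore the sum of
$$
\begin{aligned}
D_1&=-i\langle\psi_t,y\cdot\nabla U(\hat X)A_\zeta\psi_t\rangle+O(h),\\
D_2&=i\langle e^{-i\eta\cdot\hat X}\psi_t,(\eta\cdot p/\varepsilon)Y\psi_t\rangle+O(h),\\
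D_3&=i\varepsilon^{-\alpha}\int\rho g(1-z)\big[\langle a(k)\psi_t,e_\xi A_\zeta\psi_t\rangle-\langle\psi_t,A_\zeta e_\xi^*a(k)\psi_t\rangle\big]dk .
\end{aligned}
$$

Consider $D_2$. Both $\varphi_1=e^{-i\eta\cdot\hat X}\psi_t$ and $\varphi_2=Y\psi_t$ satisfy $\|R^{-1}\varphi_i\|\le C$. Indeed, Lemma 5.3 applies to $\psi_t$, and the commutators with $K$ contribute $O(\varepsilon^{\alpha-1})$ and $O(\varepsilon^{1+\alpha/2})$, while $\alpha\ge3$. Proposition 4.6 now shows that $D_2$ is bounded and
$$
D_2=i\langle\varphi_1,(\eta\cdot\hat P/m)R_{\rm eff}R^{-1}\varphi_2\rangle+o(1).
$$
The right-hand vector is bounded, $R_{\rm eff}R^{-1}\varphi_2\approx\varphi_2$, and the law of $\hat P$ in $\varphi_1$ is tight. So we may replace $p/\varepsilon$ in $D_2$ by $\hat P/m$, smoothly truncated at $|\hat P|\sim M$. The error vanishes as $\varepsilon\to0$ and then $M\to\infty$.

*Step 2: the collision term.*

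Insert (5.5), for $\psi_t$ and $j=1$, in $D_3$. Integrate the initial term in time, and use Cauchy–Schwarz in $k$ and Plancherel's theorem in $\omega$. Its contribution is at most
$$
C_\zeta\Big(\int_{\operatorname{supp}\zeta}\|a(k)\psi_0\|^2dk\Big)^{1/2}\big(\varepsilon^{2s+d}t\big)^{1/2},
$$
which is $o(1)$ by Lemma 5.4.

In the remaining term, put $\xi=\varepsilon b$ and $t-t'=\tau/\varepsilon^2$. It becomes
$$
-\int db\,\rho(\varepsilon b)^2\int_0^{T/h}d\tau\,\Big[\Xi(\tau,b)\langle\varphi_{\tau,b},e_{\varepsilon b}A_\zeta\psi_t\rangle+\Xi(-\tau,b)\langle\psi_t,A_\zeta e_{\varepsilon b}^*\varphi_{\tau,b}\rangle\Big],
$$
where $\varphi_{\tau,b}=e^{-i\tau\mathcal K}e_{\varepsilon b}e^{i\tau\mathcal K}\psi_t$ and
$$
\Xi(\tau,b)=\int_{\mathbb R}j_\varepsilon(\nu)\big(1-e^{-iy\cdot b\,\zeta_0(b,\nu)}\big)e^{i\tau\nu}d\nu,\qquad j_\varepsilon(\nu)=\varepsilon^{-2s}\big(g^21_{\omega>0}+g_\theta^2\big)(\varepsilon^2\nu).
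$$
The functions $j_\varepsilon$ are continuous and, uniformly on compact sets, $C^2$ on each side of zero. Hence $|\Xi|\le C_\zeta\langle\tau\rangle^{-2}$, with compact support in $b$. Also, $2\pi\rho(0)^2j_\varepsilon\to\kappa J$.

By Lemma 5.1, $\varphi_{\tau,b}\approx e_{\varepsilon b}e^{i\tau\Delta(\hat P,b)}\psi_t$. The last exponential commutes with $A_\zeta$ up to $O(h)$. The two half-line integrals therefore combine into one Fourier inversion. For $T>0$, the expression above equals $\langle\psi_t,A_\zeta c_\zeta(\hat P)\psi_t\rangle+o(1)$, where
$$
c_\zeta(P)=\kappa\int J(\Delta(P,b))\big(e^{-iy\cdot b\,\zeta_0(b,\Delta(P,b))}-1\big)db,\qquad|c_\zeta|\le2r(P).
$$

*Step 3: passage to the limit.*

By (2.1) and Lemma 5.3,
$$
\Big|\frac d{dT}\langle\psi_t,f(\hat X)\psi_t\rangle\Big|\le C\|\nabla f\|_\infty .
$$
So the laws of $\hat X$ are tight, as are those of $\hat P$. Steps 1 and 2, with (5.7) and Lemma 5.4, show that $\langle\psi_t,A\psi_t\rangle$ is asymptotically equicontinuous in $T$. Along a subsequence, $\psi_t$ thus has a Wigner measure $\mu_T^E$ for every $T\le T_0$.

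We claim that all moments in $P$ of $\mu_T^E$ are bounded on $[0,T_0]$. Take $\chi_1\in C_c^\infty(-2E,2E)$, equal to one on $[-E,E]$. By Lemma 5.1, $\psi_t\approx\chi_1(\mathcal K_{\rm eff})\psi_t$. Let $f$ be smooth, constant near infinity and supported in $P^2/2m\ge4(2E+M)$. Put $\varphi=f(\hat P)1(\mathcal N\le M)\psi_t$. Since $[f(\hat P),\mathcal K_{\rm eff}]=O(h)$,
$$
\varphi\approx\varphi':=\chi_1(\mathcal K_{\rm eff})\varphi .
$$
But $\langle\varphi',(\hat P^2/2m)\varphi'\rangle\le(2E+M)\|\varphi'\|^2$. Chebyshev's inequality gives $\|\varphi\|\le\frac12\|\varphi\|+o(1)$, so $\varphi\approx0$. Hence
$$
\mu_T^E\big(P^2>C(E+M)\big)\le\limsup\|1(\mathcal N>M)\psi_t\|^2,
$$
and Lemma 5.3 proves the claim.

In particular, $\limsup\|c_\zeta(\hat P)\psi_t\|$ is bounded independently of $\zeta$. By (5.7), we may replace $A_\zeta$ by $A$ in the integrated equation of motion. The error is at most $C(\ell^{-1}+C_\ell\ell'^{-3/4})^{1/2}$. Let $\ell'\to\infty$ and then $\ell\to\infty$. For $f=e^{i(\eta\cdot X+y\cdot P)}$ we obtain
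$$
\int f\,d\mu_T^E-\int f\,d\mu_0^E=\int_0^T\!\!\int\Big(\frac Pm\cdot\nabla_Xf-\nabla U\cdot\nabla_Pf+\mathcal Cf\Big)d\mu_{T'}^E\,dT'.
$$
By superposition, this holds for all Schwartz functions $f$.

Write this equation in Duhamel form along the Hamiltonian flow, with $r(P)$ as the loss rate, and iterate. This shows that $\mu_T^E$ dominates the law of the process (3.1) started from $\mu_0^E$. The two measures have the same mass, so they coincide.

The family $\psi^\varepsilon$ has Wigner measure $\mu_0$, because it contains no soft boson with probability tending to one. By (5.3), $\mu_0^E$ is close to $\mu_0$ in total variation when $E$ is large. The Markov evolution contracts this distance, and the quantum evolution preserves the distance in (5.3). Letting $E\to\infty$ proves the theorem for bounded $U$.

*Step 4: the linear potential.*

Let $\vartheta=0$ and $U=-F\cdot X$. The dynamics is gauge equivalent to that of $K+t\varepsilon^{\alpha+1}F\cdot p$, so it preserves $\mathcal D(H)$. Choose bounded $U_M$ equal to $U$ for $|X|\le2M$, with gradients bounded uniformly in $M$. Let $\psi_t^F$ and $\psi_t^M$ be the two evolutions of $\psi^\varepsilon$.

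For both, (2.1) gives $|\frac d{dT}\langle K\rangle|\le C\langle K+\varepsilon^2\rangle$. Hence $\langle K\rangle\le C\varepsilon^2$, uniformly in $M$. Let $0\le f\le1$ be smooth, equal to one on the unit ball and supported in the ball of radius two. Again by (2.1),
$$
\Big|\frac d{dT}\big\langle\psi_t^F,f(\hat X/M)\psi_t^M\big\rangle\Big|\le C/M .
$$
This scalar product therefore tends to one as $\varepsilon\to0$ and then $M\to\infty$. It follows that $\|\psi_t^F-\psi_t^M\|\to0$ in the same limit. The two Markov processes agree until they leave the ball of radius $2M$, and the probability of doing so before $T_0$ tends to zero. $\square$

### 5.4 Proof of Theorem 3.3

The momentum $P_T$ is itself a Markov process, with generator $\mathcal A=F\cdot\nabla_P+\mathcal C$. Since $J(\nu)=\nu_+^s+O(e^{-c|\nu|})$, we have, for each $j\ge1$ and locally uniformly in $F$,
$$
\mathcal A|P|^{2j}\le C-c|P|^{2j+\alpha}. \tag{5.8}
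$$

Compact sets are small sets for this process. For $\vartheta>0$, this follows from the positivity of the jump density almost everywhere. For $\vartheta=0$, wait without jumping until the force has made $|P|\ge1$. Then make one jump, just before a fixed final time. Its density is bounded below on the ball of radius $1/2$.

By Harris' theorem [MT], there is a unique invariant law $\pi_F$, all its moments are finite, and almost surely
$$
X_T/T\longrightarrow v=\int\frac Pm\,d\pi_F .
$$

(i) Symmetry and scaling give $v=\mu_*|F|^{1/(\alpha+1)}F/|F|$ for some real $\mu_*$. At $\vartheta=0$ we have $\mathcal CP^2=-c|P|^{\alpha+2}$ with $c>0$. Stationarity therefore gives
$$
2m\,F\cdot v=c\int|P|^{\alpha+2}d\pi_F>0,
$$
so $\mu_*>0$.

(ii) Since $J(\nu)=e^{\nu/\vartheta}J(-\nu)$, the invariant law at $F=0$ is $M_\vartheta$. By (5.8) and uniqueness, $\pi_F\to M_\vartheta$ weakly as $F\to0$.

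The jump density is even in $P'$, so $\mathcal Cf=-rf$ for odd $f$. Take $f=P/(mr(P))$. The rate $r$ is $C^1$, with $r\ge c(1+|P|^\alpha)$ and $|r'|\le C(1+|P|^{\alpha-1})$. Hence $f$ and $f'$ are bounded and continuous. The identity $\int\mathcal Af\,d\pi_F=0$ gives
$$
\frac vF=\int f'\,d\pi_F\longrightarrow\int f'\,dM_\vartheta=\frac1\vartheta\int\frac{P^2}{m^2r(P)}\,dM_\vartheta .
$$
The power $\vartheta^{-\alpha/2}$ follows by scaling. Finally, the equilibrium velocity autocorrelation is $\int(P/m)^2e^{-r(P)T}dM_\vartheta$, and its time integral is $D$. $\square$

## 6 Comparison with the classical friction law

A classical particle with velocity $v$ excites the modes with $\omega=\xi\cdot v$. All wave numbers in the support of $\hat\rho_1$ contribute, and the frequencies are of order $|v|$. This gives the drag $\gamma|v|^{n-2}$.

A quantum particle recoils, and the resonance condition becomes $\omega=\xi\cdot v-\xi^2/2m$. At zero temperature this forces $|\xi|\le2m|v|$ and $\omega=O(v^2)$. The emission rate is then of order $|v|^{d+2(n-2)}$, and the mean force in (3.1) is
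$$
\mathcal CP=-c\,|P|^{d+2n-4}P .
$$
For $n=3$, the drag is thus of order $|v|^{d+3}$ instead of $|v|$. At positive temperature, thermal collisions keep the rate $r(P)$ bounded below, and this restores a linear response.

Two questions are left open. The first is positive temperature in dimensions two and three, where our proof of Lemma 5.3 does not close. The second is the limit $t\to\infty$ at a fixed force. There we expect the drift to be only metastable, since the drag becomes weak again at high speed.

## References

[B] L. Bruneau, The ground state problem for a quantum Hamiltonian model describing friction, Canad. J. Math. 59 (2007).

[BDB] L. Bruneau, S. De Bièvre, A Hamiltonian model for linear friction in a homogeneous medium, Comm. Math. Phys. 229 (2002).

[DFS] S. De Bièvre, J. Faupin, B. Schubnel, Spectral analysis of a model for quantum friction, Rev. Math. Phys. 29 (2017); arXiv:1512.05704.

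[DRFS] W. De Roeck, J. Fröhlich, K. Schnelli, Quantum diffusion with drift and the Einstein relation I, II, J. Math. Phys. 55 (2014).

[DS] M. Duerinckx, C. Shirley, Cherenkov radiation with massive bosons and quantum friction, arXiv:2204.00557.

[E] L. Erdős, Linear Boltzmann equation as the long time dynamics of an electron weakly coupled to a phonon field, J. Stat. Phys. 107 (2002).

[G] C. Gérard, On the existence of ground states for massless Pauli–Fierz Hamiltonians, Ann. Henri Poincaré 1 (2000).

[Gl] R. J. Glauber, Coherent and incoherent states of the radiation field, Phys. Rev. 131 (1963).

[Gr] L. Gross, Existence and uniqueness of physical ground states, J. Funct. Anal. 10 (1972).

[KV] C. Kipnis, S. R. S. Varadhan, Central limit theorem for additive functionals of reversible Markov processes and applications to simple exclusions, Comm. Math. Phys. 104 (1986).

[LHB] J. Lőrinczi, F. Hiroshima, V. Betz, *Feynman–Kac-Type Theorems and Gibbs Measures on Path Space*, de Gruyter, 2011.

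[LP] P.-L. Lions, T. Paul, Sur les mesures de Wigner, Rev. Mat. Iberoamericana 9 (1993).

[MT] S. P. Meyn, R. L. Tweedie, Stability of Markovian processes II, III, Adv. Appl. Probab. 25 (1993).

[MW] N. D. Mermin, H. Wagner, Absence of ferromagnetism or antiferromagnetism in one- or two-dimensional isotropic Heisenberg models, Phys. Rev. Lett. 17 (1966).

[Pi] A. Pizzo, One-particle (improper) states in Nelson's massless model, Ann. Henri Poincaré 4 (2003).

[Po] S. Polzer, Renewal approach for the energy-momentum relation of the Fröhlich polaron, arXiv:2206.14425.

[RK] A. Rosch, T. Kopp, Giant mass and anomalous mobility of particles in fermionic systems, arXiv:cond-mat/9801015.
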